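\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\DXj}{\Delta X_{\frac jn}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{An elementary proof of the It\^o formula in law for symmetric integrals of self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harnett, Jaramillo and Nualart proved that the $\nu$-symmetric Riemann sums of $f'(X)$, for a class of self-similar Gaussian processes $X$, converge stably in the Skorohod space when the increment exponent is $\alpha=(2\ell+1)^{-1}$, and in probability when it is larger. We give a short, self-contained proof of both statements. It rests on a single finite-dimensional Gaussian integration by parts identity. Tested against a cube, the identity gives tightness. Tested against an exponential, it identifies the limit. The proof requires $f\in\Cc^{4\ell+2}(\R)$ instead of $f\in\Cc^{8\ell+2}(\R)$.
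\end{abstract}

\section{Introduction}
Let $X=\{X_t\}_{t\ge0}$ be a centered Gaussian process on $(\Omega,\Fc,\Pb)$, where $\Fc=\sigma(X)$, and suppose that $X_0=0$ and that $X$ is self-similar with exponent $\beta\in(0,1)$. In terms of $\phi(x):=\E[X_1X_x]$, $x\ge1$, its covariance is
\[
R(s,t):=\E[X_sX_t]=s^{2\beta}\phi(t/s),\qquad 0<s\le t.
\]
Given a probability measure $\nu$ on $[0,1]$ that is invariant under $u\mapsto1-u$, we are interested in the \emph{$\nu$-symmetric Riemann sums}
\[
S_n^\nu(g,t):=\sum_{j=0}^{\floor{nt}-1}\DXj\int_0^1 g\big(X_{\frac jn}+u\DXj\big)\,\nu(du),
\qquad \DXj:=X_{\frac{j+1}n}-X_{\frac jn}.
\]
Their behavior depends on the largest integer $\ell=\ell(\nu)\ge1$, assumed finite, for which
\begin{equation}\label{ell}
\int_0^1u^{2j}\,\nu(du)=\frac1{2j+1},\qquad j=0,\dots,\ell-1.
\end{equation}
The trapezoidal, Simpson and Milne rules correspond to $\ell=1,2,3$.

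For the fractional Brownian motion (fBm) with Hurst parameter $H>\frac1{4\ell+2}$, Gradinaru, Nourdin, Russo and Vallois \cite{GNRV} showed that the $\nu$-symmetric integral of $f'(X)$ exists and obeys the ordinary chain rule. At $H=\frac1{4\ell+2}$ the sums converge only in law, and a stochastic integral against an independent Brownian motion appears. This was proved in \cite{NRS} for the trapezoidal rule, in \cite{HN15} for Simpson's rule, and by Binotto, Nourdin and Nualart \cite{BNN} for general $\nu$. The trapezoidal rule for more general Gaussian processes was studied in \cite{HN12}. The result that concerns us is the theorem of Harnett, Jaramillo and Nualart \cite{HJN}, which covers every $\ell$ and a class of self-similar processes whose increments need not be stationary.

The proof in \cite{HJN} has three stages. A central limit theorem for the unweighted odd variations is obtained from a chaos expansion and the multivariate fourth moment theorem. The weighted variations are expanded in multiple Skorohod integrals, which are estimated by Meyer's inequalities. The weights are then frozen on large blocks. Nualart and Zeineddine \cite{NZ} use the same scheme for the fBm with less regular weights. Liu and Tindel \cite{LT} pass from unweighted to weighted sums by combining discrete rough paths, blocks and Malliavin calculus, and apply this to It\^o formulas in law for the fBm. For unweighted sums, functional limit theorems are now known in great generality \cite{NN20,CNN,MZ}. Our aim is to prove the theorem of \cite{HJN} directly, without any of the three stages.

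\subsection{Main results}
Throughout, $0<\alpha<1$ and $\alpha\le2\beta$. We work under the hypotheses of \cite{HJN}, which go back to \cite{HN18}.
\begin{itemize}
\item[(H.1)] $\phi$ is continuous on $[1,\infty)$ and of class $\Cc^2$ on $(1,\infty)$, and there is $\lambda>0$ such that $\phi(x)+\lambda(x-1)^\alpha$ has a bounded derivative on $(1,2]$.
\item[(H.2)] There are $C>0$ and $\theta\in(1,2]$ such that $|\phi''(x)|\le C(x-1)^{\alpha-2}$ on $(1,2]$ and $|\phi''(x)|\le Cx^{-\theta-1}$ on $(2,\infty)$.
\end{itemize}
Continuity of $\phi$ at $1$ is implicit in \cite{HJN}, where it is needed for $\alpha$ to be the increment exponent. The restriction $\beta\le\frac12$ made there will not be used. Since (H.2) becomes weaker as $\theta$ decreases, we may and do assume $\theta\le2-\alpha$. Examples include the fractional, bifractional and subfractional Brownian motions with $\alpha<1$; see \cite{HJN}. We always take the continuous version of $X$, which exists by Lemma \ref{lem:cov}.

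Let $Y$ be a continuous centered Gaussian process, defined on an extension of the probability space and independent of $X$, with $\E[Y_sY_t]=(s\wedge t)^{2\beta/\alpha}$. Put $m:=2\ell+1$ and
\[
\rho(p):=|p+1|^\alpha+|p-1|^\alpha-2|p|^\alpha,\qquad p\in\Z.
\]
Let $\{G_p\}_{p\in\Z}$ be a centered stationary Gaussian sequence with covariance $\lambda\rho$, that is, a multiple of fractional Gaussian noise. The constants in the limit are
\begin{equation}\label{const}
\sigma_\ell^2:=\frac{\alpha}{2\beta}\sum_{p\in\Z}\E[G_0^mG_p^m],
\qquad
\kappa_{\nu,h}:=\frac1{(2h)!}\int_0^1\Big(u-\frac12\Big)^{2h}\big(du-\nu(du)\big).
\end{equation}
They agree with those of \cite{HJN}; see Remark \ref{rem:sigma}. Random elements $\xi_n$ converge \emph{stably} to $\xi$ if $\E[M\Psi(\xi_n)]\to\E[M\Psi(\xi)]$ for all bounded continuous $\Psi$ and all bounded $\Fc$-measurable $M$.

We first state a limit theorem for weighted variations. Write $\Xt_j:=\frac12(X_{j/n}+X_{(j+1)/n})$, and let $V_n(g,\cdot)$ be the piecewise linear process with
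\[
V_n\Big(g,\frac kn\Big)=\sum_{j=0}^{k-1}g(\Xt_j)\big(\DXj\big)^{m},\qquad k=0,1,\dots
\]
We denote by $\Cc_b^k$ the functions whose derivatives of orders $0,\dots,k$ are bounded and continuous.

\begin{theorem}\label{thm:var}
Assume (H.1), (H.2) and $\alpha\ge1/m$, and let $g\in\Cc_b^m$. Set $\sigma=\sigma_\ell$ if $\alpha=1/m$ and $\sigma=0$ if $\alpha>1/m$. Then $V_n(g,\cdot)$ converges stably in ${\bf C}[0,T]$ to $\sigma\int_0^\cdot g(X_s)\,dY_s$, for every $T>0$.
\end{theorem}

The next two statements are the main theorems of \cite{HJN}, with $\Cc^{8\ell+2}$ replaced by $\Cc^{4\ell+2}$.

\begin{theorem}\label{thm:main}
Assume (H.1), (H.2) and $\alpha=\frac1{2\ell+1}$, and let $f\in\Cc^{4\ell+2}(\R)$. Then, stably in the Skorohod space ${\bf D}[0,\infty)$,
\[
\{S_n^\nu(f',t)\}_{t\ge0}\longrightarrow
\Big\{f(X_t)-f(0)-\kappa_{\nu,\ell}\,\sigma_\ell\int_0^tf^{(2\ell+1)}(X_s)\,dY_s\Big\}_{t\ge0}.
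\]
Denoting the limit by $\int_0^tf'(X_s)\,d^\nu X_s$, we have the It\^o formula in law
\[
f(X_t)\stackrel{\mathcal L}{=}f(0)+\int_0^tf'(X_s)\,d^\nu X_s+\kappa_{\nu,\ell}\,\sigma_\ell\int_0^tf^{(2\ell+1)}(X_s)\,dY_s.
\]
\end{theorem}

\begin{theorem}\label{thm:super}
Assume (H.1), (H.2) and $\alpha>\frac1{2\ell+1}$, and let $f\in\Cc^{4\ell+2}(\R)$. Then $S_n^\nu(f',t)\to f(X_t)-f(0)$ in probability, uniformly on compact time intervals.
\end{theorem}

\noindent The simplification comes from three observations.
\begin{itemize}
\item An odd power of an increment needs to be integrated by parts only once, whatever its degree. Its Hermite components need not be separated.
\item After this step, the only term that cannot be bounded directly is made of weighted variations of the same kind, with $g'$ in place of $g$ and much smaller coefficients. Allowing arbitrary deterministic coefficients therefore gives a recursion for the fourth moment (Lemma \ref{lem:moment}), which replaces Meyer's inequalities.
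\item The same bound shows that this term is negligible in the limit. The weights can thus stay in place, and we need neither blocks nor a preliminary central limit theorem.
\end{itemize}

Several ingredients are borrowed. The Taylor expansion in Section \ref{sec:main} is from \cite{GNRV}, and the localization is as in \cite{HJN}. Covariance estimates like those of Lemma \ref{lem:cov} appear in \cite{HN18,HJN,CNN}. Representing a Breuer--Major sum as a first-order divergence is an idea used in \cite{NZhou,KN}. Bounding a moment by testing a Stein identity against a power is a standard device, as in \cite{Cha}. The differential equation for the characteristic function is the method of Nualart and Ortiz-Latorre \cite{NO}, adapted to stable limits by Nourdin and Nualart \cite{NN10}. Our contribution is the recursion and the way it joins these ideas. No result of these papers is assumed below.

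Section \ref{sec:prelim} contains the notation and the tools. Theorem \ref{thm:var} is proved in Section \ref{sec:var}, and Theorems \ref{thm:main} and \ref{thm:super} in Section \ref{sec:main}. The covariance estimates are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}
From now on (H.1) and (H.2) are in force and $\alpha\ge1/m$. It suffices to consider integer time horizons, so we fix an integer $T\ge1$.

\subsection{Notation and covariance estimates}
The indices $j,k$ range over $J:=\{0,\dots,nT-1\}$, and $I_j:=[\frac jn,\frac{j+1}n)$. Suppressing the dependence on $n$, we set
\[
\eps:=n^{-\frac1{2m}},\qquad N_j:=\eps^{-1}\DXj,\qquad
\gamma_{jk}:=\E[N_jN_k],\qquad b_{kj}:=\E[\Xt_kN_j].
\]
Note that $\eps^m=n^{-1/2}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|c|$ for the Euclidean norm of $c\in\R^J$. Constants $C$ may depend on $X$, $T$ and the fixed functions and exponents under consideration. They never depend on $n$, on $c$, or on indices and time variables.

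\begin{lemma}\label{lem:cov}
The process $X$ has a continuous version, and the following hold.
\begin{itemize}
\item[(a)] $|\gamma_{jk}|\le Cn^{\frac1m-\alpha}(1+|j-k|)^{-\theta}$.
\item[(b)] $\sum_j(\E[X_tN_j])^2\le C\eps^2$ for $t\in[0,T]$, and $\sum_jb_{jj}^2\le C\eps^2$.
\item[(c)] If $\alpha=1/m$, $p\in\Z$ is fixed and $j/n\to t\in(0,T)$, then $\gamma_{j,j+p}\to\lambda t^{2\beta-\alpha}\rho(p)$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{sec:app}. By (a), each moment of $N_j$ is bounded uniformly in $j$ and $n$. By (b), $\sum_jb_{kj}^2\le C\eps^2$ for every $k$, since $\Xt_k$ is an average of two values of $X$.

\subsection{Gaussian integration by parts}
Call $F$ \emph{regular} if $F=h(X_{s_1},\dots,X_{s_d})$, where $h$ is a complex-valued $\Cc^1$ function that has polynomial growth together with its gradient. Define
\[
D_jF:=\sum_{i=1}^d\partial_ih(X_{s_1},\dots,X_{s_d})\,\E[X_{s_i}N_j].
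\]
The operator $D_j$ obeys the product and chain rules, and $D_jN_k=\gamma_{jk}$, $D_j\Xt_k=b_{kj}$. The classical Gaussian integration by parts formula reads $\E[N_jF]=\E[D_jF]$.

For odd $q$, define polynomials by $P_1=1$ and $P_q(y,v)=y^{q-1}+(q-1)vP_{q-2}(y,v)$. By induction, $yP_q-v\,\partial_yP_q=y^q$. Hence $Q_j:=P_q(N_j,\gamma_{jj})$ has uniformly bounded moments and satisfies $N_jQ_j-D_jQ_j=N_j^q$. Applying the classical formula to $Q_jF$, we obtain
\begin{equation}\label{ibp}
\E[N_j^qF]=\E[Q_jD_jF]\qquad\text{for all regular }F.
\end{equation}

\subsection{Tightness and stable convergence}\label{sec:stable}
We use Kolmogorov's criterion \cite[Chapter XIII, Theorem 1.8]{RY}: continuous processes $U_n$ with $U_n(0)=0$ and $\|U_n(t)-U_n(s)\|_4\le C|t-s|^{1/2}$ are tight in ${\bf C}[0,T]$.

A tight sequence $U_n$ converges stably in ${\bf C}[0,T]$ to a continuous process $U$ if and only if
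\begin{equation}\label{cf}
\E\big[Me^{i\sum_ka_kU_n(t_k)}\big]\longrightarrow\E\big[Me^{i\sum_ka_kU(t_k)}\big]
\end{equation}
for all finite families $a_k\in\R$, $t_k\in[0,T]$ and all bounded complex $\Fc$-measurable $M$. Indeed, by linearity we may take $M\ge0$ with $\E M=1$. Under $M\,d\Pb$ the sequence is still tight, and \eqref{cf} is the convergence of its finite-dimensional distributions. In particular, stable convergence is preserved when the same continuous $\Fc$-measurable process is added to $U_n$ and $U$, because the extra factor in \eqref{cf} can be absorbed into $M$.

\section{Asymptotic behavior of the weighted variations}\label{sec:var}
Fix an odd integer $q\ge1$. For $g\in\Cc_b^0$ and $c\in\R^J$, define
\[
A(g,c):=\sum_jc_j\,g(\Xt_j)N_j^q,\qquad K_n(g):=\sup_{|c|=1}\|A(g,c)\|_4.
\]
The triangle inequality gives the crude bound
\begin{equation}\label{crude}
K_n(g)\le C\sqrt n=C\eps^{-m}.
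\end{equation}
The following lemma contains the identity on which everything rests.

\begin{lemma}\label{lem:id}
Let $g\in\Cc_b^1$, $A=A(g,c)$ and $u_j=c_jg(\Xt_j)Q_j$. Set $c^{(j)}=(c_kb_{kj})_{k\in J}$ and
\[
r=\sum_jc_jb_{jj}g'(\Xt_j)Q_j,\quad
\Lambda=q\sum_{j,k}\gamma_{jk}u_jc_kg(\Xt_k)N_k^{q-1},\quad
\Lambda'=\sum_ju_jA(g',c^{(j)}).
\]
Then, for every regular $F$,
\begin{equation}\label{id}
\E[AF]=\E[rF]+\sum_j\E[u_jD_jF],\qquad\text{and}\qquad\sum_ju_jD_jA=\Lambda+\Lambda'.
\end{equation}
Moreover, $\|u_j\|_4\le C|c_j|$ and
\begin{equation}\label{bounds}
\|r\|_4\le C\eps|c|,\qquad
\|\Lambda\|_2\le Cn^{\frac1m-\alpha}|c|^2,\qquad
\|\Lambda'\|_2\le C\eps K_n(g')|c|^2.
\end{equation}
\end{lemma}

\begin{proof}
For the first identity, apply \eqref{ibp} to $c_jg(\Xt_j)F$ and sum over $j$. The second follows from
\[
D_jA=q\sum_k\gamma_{jk}c_kg(\Xt_k)N_k^{q-1}+\sum_kc_kb_{kj}g'(\Xt_k)N_k^q,
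\]
where the last sum is $A(g',c^{(j)})$. The bound on $u_j$ is clear. We have $\|r\|_4\le C\sum_j|c_jb_{jj}|$ and $\|\Lambda\|_2\le C\sum_{j,k}|\gamma_{jk}c_jc_k|\le C|c|^2\max_j\sum_k|\gamma_{jk}|$, so Lemma \ref{lem:cov} gives the first two bounds in \eqref{bounds}. Finally, by the Cauchy--Schwarz inequality and Lemma \ref{lem:cov}(b),
\[
\|\Lambda'\|_2\le CK_n(g')\sum_j|c_j|\,|c^{(j)}|
\le CK_n(g')\,|c|\Big(\sum_kc_k^2\sum_jb_{kj}^2\Big)^{1/2}
\le C\eps K_n(g')|c|^2.\qedhere
\]
\end{proof}

Testing the identity against a cube shows that each derivative of $g$ improves on \eqref{crude}.

\begin{lemma}\label{lem:moment}
If $1\le k\le m$ and $g\in\Cc_b^k$, then $K_n(g)^2\le C\eps^{k-m}$.
\end{lemma}

\begin{proof}
Taking $F=A^3$ in \eqref{id} and using H\"older's inequality,
\[
\|A\|_4^4=\E[rA^3]+3\E[A^2(\Lambda+\Lambda')]
\le\|r\|_4\|A\|_4^3+3\|A\|_4^2\|\Lambda+\Lambda'\|_2.
\]
Since $\|r\|_4\|A\|_4\le\frac12(\|r\|_4^2+\|A\|_4^2)$, it follows that $\|A\|_4^2\le\|r\|_4^2+6\|\Lambda+\Lambda'\|_2$. By \eqref{bounds},
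\begin{equation}\label{rec}
K_n(g)^2\le C\big(1+\eps K_n(g')\big).
\end{equation}
We now use induction on $k$. We have $K_n(g')\le C\eps^{k-1-m}$: for $k=1$ this is \eqref{crude}, and for $k\ge2$ it is weaker than the induction hypothesis, because $\eps\le1$. Substituting in \eqref{rec} gives the claim.
\end{proof}

We apply this to the piecewise linear processes
\[
V_n^q(g,t):=\sqrt n\int_0^tg(\Xt_{\floor{ns}})N_{\floor{ns}}^q\,ds,\qquad t\in[0,T].
\]
At the grid points,
\begin{equation}\label{grid}
\sum_{j=0}^{k-1}g(\Xt_j)\big(\DXj\big)^q=\eps^{q-m}\,V_n^q\Big(g,\frac kn\Big),
\end{equation}
so that $V_n^m=V_n$. If $w$ is a real step function on $[0,T]$, then
\begin{equation}\label{cw}
\int_0^Tw(t)\,dV_n^q(g,t)=A(g,c),\qquad\text{where}\quad c_j=\sqrt n\int_{I_j}w(t)\,dt,
\end{equation}
and $|c|^2\le\int_0^Tw^2$. The choice $w={\bf 1}_{[s,t]}$ gives
\begin{equation}\label{incr}
\|V_n^q(g,t)-V_n^q(g,s)\|_4\le K_n(g)|t-s|^{1/2}.
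\end{equation}

In the rest of this section, $q=m$, $g\in\Cc_b^m$, $w$ is fixed, and $c$ is given by \eqref{cw}. Lemma \ref{lem:moment}, applied to $g$ and to $g'$, and \eqref{bounds} yield
\begin{equation}\label{small}
K_n(g)\le C,\qquad\|r\|_4\le C\eps,\qquad\|\Lambda'\|_2\le C\eps^{1/2}.
\end{equation}
The remaining term $\Lambda$ obeys a law of large numbers.

\begin{lemma}\label{lem:lln}
With $\sigma$ as in Theorem \ref{thm:var}, $\Lambda$ converges in $L^2(\Omega)$ to the bounded random variable
\[
\Sigma:=\sigma^2\int_0^Tw(t)^2g(X_t)^2\,d\big(t^{2\beta/\alpha}\big).
\]
\end{lemma}

\begin{proof}
If $\alpha>1/m$, this follows from \eqref{bounds}. Let $\alpha=1/m$. Grouping the terms according to $p=k-j$, write $\Lambda=\sum_{p\in\Z}\Lambda_p$, where
\[
\Lambda_p=\sum_{j:\,j+p\in J}c_jc_{j+p}\,g(\Xt_j)g(\Xt_{j+p})W_j,
\qquad W_j=m\gamma_{j,j+p}Q_jN_{j+p}^{m-1}.
\]
By Lemma \ref{lem:cov}(a), $\|\Lambda_p\|_2\le C(1+|p|)^{-\theta}$, which is summable. In view of \eqref{const}, it is thus enough to prove, for fixed $p$, that in $L^2(\Omega)$
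\begin{equation}\label{lag}
\Lambda_p\longrightarrow\int_0^Tw(t)^2g(X_t)^2\eta(t)\,dt,
\qquad\eta(t):=t^{\frac{2\beta}\alpha-1}\E[G_0^mG_p^m].
\end{equation}
The difference of the two sides is $\int_0^T\zeta_n(t)\,dt$, where, with $j=\floor{nt}$,
\[
\zeta_n(t)=nc_jc_{j+p}\,g(\Xt_j)g(\Xt_{j+p})W_j-w(t)^2g(X_t)^2\eta(t),
\]
the first term being zero if $j+p\notin J$. We have $\|\zeta_n(t)\|_2\le C$. By dominated convergence, \eqref{lag} follows once we show that $\E[\zeta_n(s)\zeta_n(t)]\to0$ whenever $s\ne t$ are continuity points of $w$ in $(0,T)$.

By Lemma \ref{lem:cov}(c), $(N_j,N_{j+p})$ converges in law to $t^{\beta-\alpha/2}(G_0,G_p)$. Hence \eqref{ibp} gives $\E W_j=\E[N_j^mN_{j+p}^m]\to\eta(t)$. Also, $nc_jc_{j+p}\,g(\Xt_j)g(\Xt_{j+p})$ is bounded and tends to $w(t)^2g(X_t)^2$ almost surely, while $\|W_j\|_4\le C$. Therefore
\[
\zeta_n(t)=w(t)^2g(X_t)^2\,(W_j-\E W_j)+o(1)\qquad\text{in }L^2(\Omega).
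\]
The same holds at $s$, with $k=\floor{ns}$ in place of $j$. By Lemma \ref{lem:cov}(a) and (b), the cross-covariances of the three jointly Gaussian vectors
\[
(X_s,X_t),\qquad(N_k,N_{k+p}),\qquad(N_j,N_{j+p})
\]
tend to zero, so these vectors converge jointly in law to independent ones. The variables $W_k$ and $W_j$ are polynomials in the second and third vector, with convergent coefficients and bounded moments. By uniform integrability,
\[
\E\big[g(X_s)^2g(X_t)^2(W_k-\E W_k)(W_j-\E W_j)\big]\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Tightness follows from \eqref{incr} and \eqref{small}. Take $w=\sum_ka_k{\bf 1}_{[0,t_k]}$, so that $A=\sum_ka_kV_n(g,t_k)$. Given $X$, the variable $\sigma\int_0^Tw(t)g(X_t)\,dY_t$ is centered Gaussian with variance $\Sigma$. Thus \eqref{cf} amounts to
\begin{equation}\label{goal}
\E[Me^{iA}]\longrightarrow\E[Me^{-\Sigma/2}]
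\end{equation}
for every bounded $\Fc$-measurable $M$.

Fix $z\in\R$ and a finite real linear combination $\xi$ of the variables $X_s$, $s\le T$. Taking $F=e^{i\xi+izA}$ in \eqref{id}, we get
\[
\E\big[F(A-iz\Sigma)\big]
=\E\Big[F\Big(r+i\sum_ju_j\E[\xi N_j]+iz(\Lambda-\Sigma)+iz\Lambda'\Big)\Big].
\]
By Lemma \ref{lem:cov}(b) and the Cauchy--Schwarz inequality, the sum over $j$ is $O(\eps)$ in $L^2(\Omega)$. By \eqref{small} and Lemma \ref{lem:lln}, the right-hand side therefore tends to zero. The variables $e^{i\xi}$ span a dense subspace of $L^2(\sigma(X_s,s\le T))$, and $e^{izA}(A-iz\Sigma)$ is a bounded sequence in that space. Consequently,
\begin{equation}\label{weak}
e^{izA}(A-iz\Sigma)\longrightarrow0\qquad\text{weakly in }L^2(\Omega),\text{ for each }z\in\R.
\end{equation}
Differentiating $z\mapsto\E[Me^{izA+(z^2-1)\Sigma/2}]$ and integrating over $[0,1]$ gives
\[
\E[Me^{iA}]-\E[Me^{-\Sigma/2}]
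=i\int_0^1\E\big[Me^{(z^2-1)\Sigma/2}\,e^{izA}(A-iz\Sigma)\big]\,dz.
\]
The integrand is bounded uniformly in $n$ and $z$, and it tends to zero by \eqref{weak}. This proves \eqref{goal}.
\end{proof}

\section{Asymptotic behavior of $S_n^\nu(f',t)$}\label{sec:main}
We prove Theorems \ref{thm:main} and \ref{thm:super} together. Recall that $4\ell+2=2m$, and let $\sigma$ be as in Theorem \ref{thm:var}. It suffices to show, for every $T$, that $S_n^\nu(f',\cdot)$ converges stably in ${\bf D}[0,T]$ to
\[
U(t):=f(X_t)-f(0)-\kappa_{\nu,\ell}\,\sigma\int_0^tf^{(m)}(X_s)\,dY_s,
\]
and that the convergence is uniform in probability when $\sigma=0$. Since $U$ is continuous, convergence in ${\bf D}[0,\infty)$ then follows, by applying \cite[Theorem 16.7]{Bil} under each probability $M\,d\Pb$.

\medskip\noindent\emph{Step 1: localization.}
On the event $\{\sup_{t\le T}|X_t|<L\}$, both $S_n^\nu(f',\cdot)$ and $U$ are unchanged on $[0,T]$ if $f$ is modified outside $[-L,L]$. This event does not depend on $n$, and its probability tends to $1$ as $L\to\infty$. So we may assume that $f$ has compact support.

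\medskip\noindent\emph{Step 2: Taylor expansion.}
Let $\mu(du)=du-\nu(du)$. By symmetry, $\mu$ annihilates the odd powers of $u-\frac12$. Together with \eqref{ell} and induction on the degree, this shows that $\mu$ annihilates all polynomials of degree less than $2\ell$. For $a,b\in\R$, put $x=\frac{a+b}2$ and $y=b-a$. Expanding $f'$ about $x$ to order $2m-1$, we obtain
\begin{align*}
f(b)-f(a)-y\int_0^1f'(a+uy)\,\nu(du)
&=y\int_0^1f'\big(x+(u-\tfrac12)y\big)\,\mu(du)\\
&=\sum_{h=\ell}^{2\ell}\kappa_{\nu,h}f^{(2h+1)}(x)\,y^{2h+1}+O\big(\omega(|y|)\,y^{2m}\big),
\end{align*}
where $\omega$ is the modulus of continuity of $f^{(2m)}$, which is bounded and satisfies $\omega(0+)=0$. Take $a=X_{j/n}$ and $b=X_{(j+1)/n}$, sum over $j$, and use \eqref{grid}. With $t_n=\floor{nt}/n$, this gives
\begin{equation}\label{decomp}
S_n^\nu(f',t)=f(X_{t_n})-f(0)
-\sum_{h=\ell}^{2\ell}\kappa_{\nu,h}\,\eps^{2(h-\ell)}V_n^{2h+1}(f^{(2h+1)},t_n)+R_n(t).
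\end{equation}
If $N$ denotes a standard normal variable, then
\[
\E\sup_{t\le T}|R_n(t)|\le\frac Cn\sum_j\E\big[\omega(\eps|N_j|)N_j^{2m}\big]
\le C\,\E\big[\omega(C\eps|N|)N^{2m}\big]\longrightarrow0.
\]

\medskip\noindent\emph{Step 3: the terms with $h>\ell$.}
For $\ell<h\le2\ell$ we have $f^{(2h+1)}\in\Cc_b^k$ with $k=m-2(h-\ell)\ge1$. Lemma \ref{lem:moment}, with $q=2h+1$, gives $K_n(f^{(2h+1)})\le C\eps^{-(h-\ell)}$. By \eqref{incr}, the processes $\eps^{h-\ell}V_n^{2h+1}(f^{(2h+1)},\cdot)$ are tight in ${\bf C}[0,T]$. The corresponding term of \eqref{decomp} carries an additional factor $\eps^{h-\ell}$, so it tends to zero uniformly in probability.

\medskip\noindent\emph{Step 4: conclusion.}
Since $f^{(m)}\in\Cc_b^m$, Theorem \ref{thm:var} and Section \ref{sec:stable} show that
\[
U_n(t):=f(X_t)-f(0)-\kappa_{\nu,\ell}V_n(f^{(m)},t)
\]
converges stably to $U$ in ${\bf C}[0,T]$. By tightness, $\sup_{t\le T}|U_n(t_n)-U_n(t)|\to0$ in probability. Combining this with Steps 2 and 3,
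\[
\sup_{t\le T}|S_n^\nu(f',t)-U_n(t)|\longrightarrow0\qquad\text{in probability}.
\]
Hence $S_n^\nu(f',\cdot)\to U$ stably in ${\bf D}[0,T]$. If $\sigma=0$, then $V_n(f^{(m)},\cdot)$ tends to zero in law in ${\bf C}[0,T]$, and so uniformly in probability. Both theorems are proved.\qed

\begin{remark}\label{rem:sigma}
In \cite{HJN} the constant $\sigma_\ell$ is expressed through the Hermite expansion $x^m=\sum_{r=0}^\ell c_{r,\ell}H_{m-2r}(x)$. The variables $G_p/\sqrt{2\lambda}$ are standard normal with correlation function $\rho/2$, so
\[
\E[G_0^mG_p^m]=\lambda^m\sum_{r=0}^{\ell}2^{2r}c_{r,\ell}^2\,(m-2r)!\,\rho(p)^{m-2r}.
\]
The term $r=\ell$ disappears on summing over $p$, because $\sum_{|p|\le P}\rho(p)=2((P+1)^\alpha-P^\alpha)\to0$. Thus \eqref{const} is the formula of \cite{HJN}.
\end{remark}

\section{Appendix}\label{sec:app}
\begin{proof}[Proof of Lemma \ref{lem:cov}]
By (H.1), $|\phi'(x)|\le C(x-1)^{\alpha-1}$ on $(1,2]$. By (H.2), $\phi'$ has a limit at infinity. This limit is zero, since $|\phi(x)|\le\phi(1)x^\beta$ by the Cauchy--Schwarz inequality and $\beta<1$. Integrating (H.2) then gives $|\phi'(x)|\le Cx^{-\theta}$ on $[2,\infty)$. Hence $\phi$ is bounded and, for all $x>1$,
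\begin{gather*}
|\phi'(x)|\le C(x-1)^{\alpha-1},\qquad x|\phi'(x)|\le C\big(1+(x-1)^{\alpha-1}\big),\\
|\phi'(x)|+x|\phi''(x)|\le C\big((x-1)^{\alpha-2}+(x-1)^{-\theta}\big).
\end{gather*}
For $0<s<t\le T$ and $x=t/s$, we have
\begin{gather*}
\partial_tR(s,t)=s^{2\beta-1}\phi'(x),\qquad
\partial_sR(s,t)=s^{2\beta-1}\big(2\beta\phi(x)-x\phi'(x)\big),\\
\partial_s\partial_tR(s,t)=s^{2\beta-2}\big((2\beta-1)\phi'(x)-x\phi''(x)\big).
\end{gather*}
Since $s^{2\beta}\le Cs^\alpha$ and $R$ is symmetric, we deduce that on $(0,T]^2$
\begin{align}
|\partial_uR(t,u)|&\le C\big(u^{\alpha-1}+|t-u|^{\alpha-1}\big),&&u\ne t,\label{d1}\\
|\partial_s\partial_tR(s,t)|&\le C\big((t-s)^{\alpha-2}+s^{\alpha+\theta-2}(t-s)^{-\theta}\big),&&s<t.\label{d2}
\end{align}
The function $R$ is continuous on $[0,T]^2$, so these bounds can be integrated up to the singularities. In particular, \eqref{d1} gives $\E[(X_t-X_s)^2]\le C|t-s|^\alpha$ on $[0,T]$, and the Gaussian process $X$ has a continuous version.

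\medskip\noindent(a) For $|j-k|\le1$, use the last bound and the Cauchy--Schwarz inequality. For $k\ge j+2$, we have $\gamma_{jk}=n^{1/m}\int_{I_j}\int_{I_k}\partial_s\partial_tR\,dt\,ds$, and $t-s\ge\frac{k-j}{2n}$ on the domain of integration. Since $-1<\alpha+\theta-2\le0$, we also have $\int_{I_j}s^{\alpha+\theta-2}ds\le Cn^{1-\alpha-\theta}$. Thus \eqref{d2} yields
\[
|\gamma_{jk}|\le Cn^{\frac1m-\alpha}\big((k-j)^{\alpha-2}+(k-j)^{-\theta}\big)\le Cn^{\frac1m-\alpha}(k-j)^{-\theta}.
\]

\medskip\noindent(b) Let $a=1/m$, so that $a\le\alpha\le2\beta$, $a\le\frac13$ and $n^{-a}=\eps^2$. For $t\in[0,T]$, put $e_j(t)=\int_{I_j}|t-u|^{a-1}du$. For each integer $p\ge0$, at most three of the intervals $I_j$ have distance to $t$ in $[\frac pn,\frac{p+1}n)$, and for these $e_j(t)\le Cn^{-a}(1+p)^{a-1}$. Hence
\[
\sum_je_j(t)^2\le Cn^{-2a}\sum_{p\ge0}(1+p)^{2a-2}\le C\eps^4.
\]
It remains to observe that $|\E[X_tN_j]|\le C\eps^{-1}(e_j(0)+e_j(t))$ by \eqref{d1}, and that
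\[
0\le b_{jj}=\frac1{2\eps}\E\big[X_{\frac{j+1}n}^2-X_{\frac jn}^2\big]
=\frac{\beta\phi(1)}\eps\int_{I_j}u^{2\beta-1}du\le C\eps^{-1}e_j(0).
\]

\medskip\noindent(c) By (H.1), for $u<v\le2u$ in a compact subset of $(0,\infty)$,
\begin{align*}
\E[(X_v-X_u)^2]&=\phi(1)(v^{2\beta}-u^{2\beta})-2u^{2\beta}\big(\phi(v/u)-\phi(1)\big)\\
&=2\lambda u^{2\beta-\alpha}(v-u)^\alpha+O(v-u).
\end{align*}
Since $\alpha<1$, it follows that for fixed integers $p,p'$ and $j/n\to t$,
\[
n^\alpha\,\E\big[(X_{\frac{j+p}n}-X_{\frac{j+p'}n})^2\big]\longrightarrow2\lambda t^{2\beta-\alpha}|p-p'|^\alpha.
\]
As $\eps^{-2}=n^\alpha$ in the present case, (c) follows by polarization.
\end{proof}

\end{document}
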